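\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Born-Infeld-Choquard problem with a general nonlinearity]{Ground state solutions to the Born-Infeld-Choquard problem with a general nonlinearity}
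\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem
\[
-{\rm div}\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right)+\omega u=\big(I_\alpha*F(u)\big)F'(u)\quad\hbox{in }\RN,
\]
where $0<\alpha<N$, and either $\omega=1$ and $N\ge1$, or $\omega=0$ and $N\ge3$. We prove that a ground state solution exists for every nonzero $F\in\cC^1(\R)$ that satisfies a smallness condition at the origin. No sign, monotonicity or growth condition is imposed. Previously this was known for pure powers and $N\geq3$. If $\alpha\le2$ and $F'$ is odd, locally H\"older and nonnegative on $(0,\infty)$, then every ground state lies at the mountain pass level, has constant sign and is radial. The proof replaces scaling by a sharp inequality of Alexandrov--Bakelman--Pucci type. For $\alpha>2$ the same conclusions hold under a weak monotonicity condition. For even or odd $F$ we also obtain infinitely many radial solutions if $N\ge2$, and infinitely many nonradial ones if $N\ge4$.
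\end{abstract}

\maketitle

\section{Introduction}

In the electrodynamics of Born and Infeld \cite{BI}, the electrostatic potential is governed by the operator
\[
\cQ(u)=-{\rm div}\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right),
\]
which keeps the field strength below one. Up to normalization, $\cQ(u)$ is also the mean curvature of a spacelike graph in Lorentz--Minkowski space \cite{BS}.

For the local equation $\cQ(u)=g(u)$ in $\RN$, Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} constructed radial and nonradial solutions under conditions of Berestycki--Lions type \cite{BL}. They left open whether their positive solution has least energy. Bieganowski, Ikoma and Mederski \cite{BIM} obtained ground states under monotonicity conditions on $g$; see \cite{MZ2} for the symmetry of such ground states.

This paper concerns the nonlocal problem
\begin{equation}\label{eq}
\begin{cases}
\cQ(u)+\omega u=\big(I_\alpha*F(u)\big)f(u)&\hbox{in }\RN,\\
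u(x)\to0&\hbox{as }|x|\to\infty.
\end{cases}
\end{equation}
Here $F(s)=\int_0^sf$, $0<\alpha<N$, and $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel with symbol $|\xi|^{-\alpha}$. Throughout, either $\omega=1$ and $N\ge1$ (the \emph{positive mass case}), or $\omega=0$ and $N\ge3$ (the \emph{zero mass case}). We put
\[
p_1:=\frac{N+\alpha}{N},\qquad p_0:=\frac{N+\alpha}{N-2}.
\]

Problem \eqref{eq} was introduced by Mederski and Zeng \cite{MZ} for $N\ge3$ and $F(s)=|s|^p/\sqrt p$ with $p>p_\omega$. They proved that ground states exist, have constant sign and are radial. To our knowledge this is the only earlier work on \eqref{eq}. Their proof minimizes the energy on a Poho\v zaev set, which each curve $t\mapsto tu(\cdot/t)$ crosses exactly once. For a general $f$ that property fails.

With $-\Delta$ in place of $\cQ$, general nonlinearities were treated by Moroz and Van Schaftingen \cite{MVS}, and multiplicity by Cingolani, Gallo and Tanaka \cite{CGT}. These works rely on the dilations $u(\cdot/t)$. Such dilations do not preserve the constraint $|\n u|\le1$, and the Born--Infeld energy is not homogeneous under them.

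We assume only the following.
\begin{itemize}
\item[(f1)] $f\in\cC(\R)$, and $f(s)=O(|s|^{p_\omega-1})$, $F(s)=o(|s|^{p_\omega})$ as $s\to0$.
\item[(f2)] $f\not\equiv0$.
\end{itemize}
Condition (f2) is clearly necessary. In (f1), $o$ cannot be replaced by $O$, because for $N\geq3$ and $F(s)=|s|^{p_\omega}/\sqrt{p_\omega}$ there is no nontrivial solution \cite[Corollary 2.4]{MZ}.

Let $E:=H^1(\RN)$ if $\omega=1$ and $E:=\mathcal D^{1,2}(\RN)$ if $\omega=0$, with norm $\|u\|^2:=\|\n u\|_2^2+\omega\|u\|_2^2$. We work on the closed convex set
\[
\cK:=\{u\in E:|\n u|\le1\hbox{ a.e.}\}.
\]
With $H(t):=1-\sqrt{1-t^2}$, the energy is $\cI:=\cA-\Phi$, where
\[
\cA(u):=\irn\Big(H(|\n u|)+\frac\omega2u^2\Big)dx,\qquad \Phi(u):=\frac12\irn\big(I_\alpha*F(u)\big)F(u)\,dx.
\]
A \emph{solution} is a function $u\in\cK$ with $(1-|\n u|^2)^{-1/2}\in L^1_{\rm loc}$ that satisfies \eqref{eq} in the sense of distributions. We define the ground state level and the mountain pass level by
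\[
c:=\inf\{\cI(u):u\ne0\hbox{ is a solution}\},\qquad m:=\inf_{\gamma\in\Gamma}\max_{[0,1]}\cI\circ\gamma,
\]
where $\Gamma:=\{\gamma\in\cC([0,1];\cK):\gamma(0)=0,\ \cI(\gamma(1))<0\}$. A \emph{ground state solution} is a nontrivial solution with energy $c$.

Our main result covers both mass cases.

\begin{theorem}\label{thm1}
Assume {\rm(f1)} and {\rm(f2)}. Then \eqref{eq} has a ground state solution, and $0<c\le m<\infty$. Every sequence of solutions with energies tending to $c$ has a subsequence that, after translations, converges in $E$ to a ground state solution. All solutions are of class $\cC^1$ with $|\n u|<1$, and they are classical if $f$ is locally H\"older continuous.
\end{theorem}

Thus $f$ may change sign, oscillate, have compact support or grow arbitrarily fast. For the qualitative properties we use two more conditions.
\begin{itemize}
\item[(f3)] $f$ is odd, locally H\"older continuous, and nonnegative on $(0,\infty)$.
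\item[(f4)] Either $\alpha\le2$, or $s\mapsto s^{(N+\alpha+2)/2}f(s)$ is nondecreasing on $(0,\infty)$.
\end{itemize}

\begin{theorem}\label{thm2}
Assume {\rm(f1)--(f4)}. Then $c=m$. Every ground state solution $u$ is either positive or negative on $\RN$, and $|u|$ is a nonincreasing function of $|x-x_0|$ for some $x_0\in\RN$.
\end{theorem}

All the powers considered in \cite{MZ} satisfy (f1)--(f4), for every $\alpha$. If $\alpha\le2$, which includes the Newtonian kernel and every admissible $\alpha$ when $N\le2$, no monotonicity of $f$ is needed. We do not know whether (f4) can be dropped for $\alpha>2$.

Our last result gives multiplicity. Parts (i) and (ii) are new for pure powers as well.

\begin{theorem}\label{thm3}
Assume {\rm(f1)} and {\rm(f2)}, and let $F$ be even or odd.
\begin{enumerate}
\item[(i)] If $N\ge2$, there is a sequence of radial solutions whose energies tend to infinity.
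\item[(ii)] If $N\ge4$, there is a sequence of sign-changing solutions, not radial about any point, whose energies tend to infinity.
\end{enumerate}
\end{theorem}

Theorems \ref{thm1} and \ref{thm3} use the monotonicity trick of Struwe and Jeanjean \cite{St,Je}. It was extended in \cite{BIMM} to nonsmooth functionals of Szulkin's type \cite{Sz}, and combined with a profile decomposition in \cite{JL}. The nonradial symmetries are those of Bartsch and Willem \cite{BW} for $N\ne5$, and those of Ji and Luo \cite{JiL} for $N=5$.

The main new argument is the proof that $m\le\cI(u)$ for every nontrivial solution $u$ when $\alpha\le2$. For the Laplacian, such inequalities come from the path of dilations of $u$ \cite{JT,MVS}. We instead take the profile $V(t)=\max_{x\cdot\theta\ge t}|u(x)|$ in a direction $\theta$, and use the path of radial functions $V(|x|-h)$, $h\in\R$. We show that the maximal energy on this path, averaged over $\theta$, is at most $\cI(u)$. The equality case then gives the symmetry. The estimate uses the Gauss map of a contact set. This idea comes from Almgren's isoperimetric principle \cite{Al} and the Alexandrov--Bakelman--Pucci method \cite{Ca}.

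Section \ref{sec2} contains the functional setting, regularity and the Poho\v zaev identity. Section \ref{sec3} describes almost critical sequences. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively. Appendix \ref{app} proves the version of the monotonicity trick that we need.

\section{Preliminaries}\label{sec2}

Conditions (f1) and (f2) are assumed from now on. Let $q:=2$ if $\omega=1$ and $q:=2N/(N-2)$ if $\omega=0$, so that $E\hookrightarrow L^q$. Primes on exponents denote H\"older conjugates. We write
\[
p:=p_\omega>1,\qquad r:=\frac{2N}{N+\alpha},\qquad\hbox{so that}\qquad pr=q,\quad \frac1{r'}+\frac{p-1}{q}=\frac1{q'}.
\]
Convolution with $I_\alpha$ is bounded from $L^r$ to $L^{r'}$ by the Hardy--Littlewood--Sobolev inequality, and it is positive definite \cite[Theorems 4.3 and 9.8]{LL}. Splitting the kernel at $|x|=R$ and optimizing in $R$ gives
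\begin{equation}\label{interp}
\|I_\alpha*\phi\|_\infty\le C\|\phi\|_\infty^{r/r'}\|\phi\|_r^{1-r/r'}.
\end{equation}

If $u\in L^q$ is $2$-Lipschitz, then $|u|\ge|u(x)|/2$ on the ball of radius $|u(x)|/4$ about $x$. Hence $u$ vanishes at infinity and
\begin{equation}\label{sup}
\|u\|_\infty^{q+N}\le C\|u\|_q^q.
\end{equation}
So convergence in $\cK$ implies uniform convergence. A bounded sequence in $\cK$ has a subsequence converging weakly and locally uniformly to an element of $\cK$.

On $\cK$ we have $\frac12\|u\|^2\le\cA(u)\le\|u\|^2$. The functional $\cA$ is continuous and weakly lower semicontinuous, and $\cA-\frac12\|\cdot\|^2$ is convex. Put
\[
W_u:=I_\alpha*F(u),\qquad\rho_u:=W_uf(u),\qquad\eps(\delta):=\sup_{0<|s|\le\delta}\frac{|F(s)|}{|s|^p}.
\]
By (f1), $\eps(\delta)\to0$ as $\delta\to0$.

\begin{proposition}\label{nonlocal}
Let $u,v\in\cK$, and let $(u_n)$, $(v_n)$ be bounded sequences in $\cK$.
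\begin{enumerate}
\item[(i)] $W_u$ is bounded and Lipschitz. If $\|u\|\le M$, then
\[
0\le\Phi(u)\le C\eps(\|u\|_\infty)^2\|u\|^{2p},\qquad\|\rho_u\|_{q'}\le C_M\|u\|^{2p-1}.
\]
Moreover, $\Phi(v)-\Phi(u)=\int_0^1\irn\rho_{u+t(v-u)}(v-u)\,dx\,dt$.
\item[(ii)] If $\|u_n-v_n\|_\infty\to0$, then $\|F(u_n)-F(v_n)\|_r\to0$ and $\|\rho_{u_n}-\rho_{v_n}\|_{q'}\to0$.
\item[(iii)] If $u_n\weakto u$ in $E$, then $\rho_{u_n}\weakto\rho_u$ in $L^{q'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{sup} and (f1), $|f(u)|\le C_M|u|^{p-1}$. Also,
\begin{equation}\label{small}
\|F(u)\mathbf 1_{\{|u|\le\delta\}}\|_r\le\eps(\delta)\|u\|_q^p\qquad\hbox{for every }\delta>0.
\end{equation}
The two estimates follow from the Hardy--Littlewood--Sobolev and H\"older inequalities. Write $I_\alpha$ as the sum of an integrable kernel and a smooth kernel in $W^{1,r'}$. Since $F(u)\in L^r$ is bounded and Lipschitz, so is $W_u$. The last formula holds because $t\mapsto F(u+t(v-u))$ is of class $\cC^1$ with values in $L^r$.

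(ii) On $\{|u_n|\le\delta\}$ we apply \eqref{small} to $u_n$, and to $v_n$ with $2\delta$ in place of $\delta$. The complement has measure at most $C\delta^{-q}$, and $F(u_n)-F(v_n)\to0$ uniformly. This proves the first claim. Consequently $(W_{u_n}-W_{v_n})f(v_n)\to0$ in $L^{q'}$.

The sequence $d_n:=f(u_n)-f(v_n)$ is bounded in $L^{q/(p-1)}$ and tends to zero uniformly. Thus $d_n\to0$ in $L^t$ for every $t>q/(p-1)$. Split $F(u_n)$ according to whether $|u_n|\le\delta$ or not. The potential of the first part has $L^{r'}$ norm at most $C\eps(\delta)$. The second part is bounded in $L^1\cap L^\infty$, so its potential is bounded in $L^s$ for $s$ slightly smaller than $r'$. Hence $\limsup_n\|W_{u_n}d_n\|_{q'}\le C\eps(\delta)$, and we let $\delta\to0$.

(iii) We have $F(u_n)\to F(u)$ locally uniformly and weakly in $L^r$. Since $I_\alpha\in L^1(B_1)\cap L^{r'}(\RN\setminus B_1)$, it follows that $\rho_{u_n}\to\rho_u$ pointwise. This sequence is bounded in $L^{q'}$, so it converges weakly.
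\end{proof}

For $\lambda\in[1,2]$ let $\cI_\lambda:=\cA-\lambda\Phi$. We call $u$ a \emph{$\lambda$-solution} if it solves \eqref{eq} with the right-hand side multiplied by $\lambda$. For $u\in\cK$, let $T_\lambda u$ be the unique minimizer on $\cK$ of
\[
v\mapsto\cA(v)-\lambda\irn\rho_uv\,dx.
\]
Strong convexity gives
\begin{equation}\label{strong}
\cA(v)-\cA(T_\lambda u)\ge\lambda\irn\rho_u(v-T_\lambda u)\,dx+\frac12\|v-T_\lambda u\|^2\qquad\hbox{for }v\in\cK.
\end{equation}
Adding two such inequalities, we get
\begin{equation}\label{Tlip}
\|T_\lambda u-T_{\lambda'}v\|\le C\|\lambda\rho_u-\lambda'\rho_v\|_{q'}.
\end{equation}
In particular $T_\lambda$ is continuous. By uniqueness it commutes with rigid motions, and $T_\lambda0=0$. Finally, set
\[
\cJ(u):=\irn\frac{|\n u|^2}{\sqrt{1-|\n u|^2}}\,dx.
\]

\begin{proposition}\label{regular}
A function $u\in\cK$ is a $\lambda$-solution if and only if $T_\lambda u=u$. In that case $u\in\cC^1\cap W^{2,2}_{\rm loc}$, $|\n u|<1$ everywhere, and
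\begin{equation}\label{nehari}
\cJ(u)+\omega\|u\|_2^2=\lambda\irn\rho_uu\,dx<\infty.
\end{equation}
If $f$ is locally H\"older continuous, then $u\in\cC^2$.
\end{proposition}

\begin{proof}
Let $u$ be a $\lambda$-solution and put $P:=\n u/\sqrt{1-|\n u|^2}$. By mollification, compactly supported Lipschitz functions are admissible test functions. Testing with ${\rm sign}(u)(|u|-\delta)_+$ and letting $\delta\to0$ gives \eqref{nehari}. Since $|P|\le C(|\n u|+P\cdot\n u)$, we obtain $P\in L^2+L^1$. The same truncation now shows that every Lipschitz function in $E$ is admissible. Testing with $v-u$, where $v\in\cK$, and using convexity, we get $T_\lambda u=u$.

For the converse we use the theorem of Bartnik and Simon \cite[Theorem 4.1 and Corollary 4.2]{BS}, in the following form. Let $B\subset\RN$ be a ball, $N\ge2$, and let $\rho\in L^\infty(B)$. Suppose that $u$ minimizes $\int_B(H(|\n v|)-\rho v)\,dx$ among the $1$-Lipschitz functions with its boundary values. Remove from $B$ all chords $[x,y]$ with $x\neq y$ in $\partial B$ and $|u(x)-u(y)|=|x-y|$. On the remaining set, $u$ is of class $\cC^1\cap W^{2,2}_{\rm loc}$, satisfies $|\n u|<1$, and solves $\cQ(u)=\rho$ weakly.

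If $T_\lambda u=u$, then by convexity $u$ is such a minimizer in every ball, with $\rho=\lambda\rho_u-\omega u\in L^\infty$. The removed chords have length at most $2\|u\|_\infty$, so for $B=B_R$ with $R$ large they miss $B_{R/2}$. This gives the conclusion for $N\ge2$; compare \cite[Proposition 2.10]{BIMM}. If $N=1$, regard $u$ as a function on $\R^2$ that does not depend on the second variable. It is a minimizer in every disc, as one sees by comparing on horizontal lines.

In nondivergence form the equation has continuous, locally uniformly elliptic coefficients. The last assertion therefore follows from the $W^{2,s}$ and Schauder theories \cite[Chapters 6 and 9]{GT}.
\end{proof}

The next identity is proved for powers in \cite[Lemma 2.3]{MZ}. The nonlocal term is handled as in \cite{MVS}.

\begin{lemma}\label{poho}
Every $\lambda$-solution satisfies $N\cA(u)-\cJ(u)=(N+\alpha)\lambda\Phi(u)$. Consequently,
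\begin{equation}\label{energy}
\cI_\lambda(u)=\frac{\cJ(u)+\alpha\lambda\Phi(u)}{N}=\frac{\cJ(u)+\alpha\cA(u)}{N+\alpha}\ge\frac{\alpha\|u\|^2}{2(N+\alpha)}.
\end{equation}
There is $\delta_0>0$, independent of $\lambda$, such that $\|u\|\ge\delta_0$ for every nontrivial $\lambda$-solution.
\end{lemma}

\begin{proof}
Let $X(x):=\eta(x/R)x$, where $\eta\in\cC_0^\infty$ equals $1$ near $0$, and test the equation with $X\cdot\n u$. With $\phi:=F(u)$, we get
\[
\irn\Big(\frac{\n u\cdot DX\,\n u}{\sqrt{1-|\n u|^2}}-\Big(H(|\n u|)+\frac\omega2u^2\Big){\rm div}X\Big)dx=\lambda\irn W_u\,X\cdot\n\phi\,dx.
\]
Differentiate $\Phi(u\circ({\rm id}+tX))$ at $t=0$, once directly and once after a change of variables. This shows that the last integral equals
\[
\iint I_\alpha(x-y)\phi(x)\phi(y)\Big(\frac{N-\alpha}2\,\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^2}-{\rm div}X(x)\Big)dx\,dy.
\]
The derivatives $DX$ are bounded uniformly in $R$. Letting $R\to\infty$ gives the identity by dominated convergence, and \eqref{energy} follows. If $\|u\|\le1$, then \eqref{Tlip} gives $\|u\|=\|T_\lambda u\|\le C\|u\|^{2p-1}$. This yields $\delta_0$.
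\end{proof}

\section{Concentration-compactness and profile decomposition}\label{sec3}

We first show that weak limits of almost critical sequences are solutions.

\begin{lemma}\label{weaklimit}
Let $\lambda_n\to\lambda$ in $[1,2]$ and $u_n\weakto u$, where $u_n\in\cK$ and $\|T_{\lambda_n}u_n-u_n\|\to0$. Then $T_\lambda u=u$. If $u_n\to u$ uniformly, then $u_n\to u$ in $E$.
\end{lemma}

\begin{proof}
Put $v_n:=T_{\lambda_n}u_n$. Then $v_n\to u$ weakly and locally uniformly. Fix $w\in\cK$ and $\tau\in(0,1)$. Let $0\le\chi\le1$ be a cut-off function with $\chi=1$ on $B_R$, $\chi=0$ outside $B_{2R}$ and $|\n\chi|\le2/R$. The function $z_n:=\tau(\chi w+(1-\chi)v_n)$ satisfies
\[
\n z_n=\tau\chi\n w+\tau(1-\chi)\n v_n+(1-\tau)\xi_n,\qquad\xi_n:=\frac{\tau}{1-\tau}(w-v_n)\n\chi.
\]
For large $R$ we have $|\xi_n|\le1$ for all $n$, so $z_n\in\cK$. Let $a(\cdot)$ denote the integrand of $\cA$. By convexity,
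\[
a(z_n)\le\chi a(w)+(1-\chi)a(v_n)+|\xi_n|^2.
\]
Since $v_n-z_n=\tau\chi(v_n-w)+(1-\tau)v_n$, the minimality of $v_n$ gives
\[
\irn\chi a(v_n)\,dx\le\irn\Big(\chi a(w)+|\xi_n|^2+\tau\lambda_n\chi\rho_{u_n}(v_n-w)\Big)dx+C(1-\tau).
\]
Let $n\to\infty$, using Proposition \ref{nonlocal}(iii) and lower semicontinuity. Next let $R\to\infty$, noting that
\[
\irn|w-u|^2|\n\chi|^2\,dx\le C\|w-u\|^2_{L^q(\RN\setminus B_R)}\to0.
\]
Finally let $\tau\to1$. We obtain $\cA(u)\le\cA(w)+\lambda\irn\rho_u(u-w)\,dx$, that is, $T_\lambda u=u$.

If $u_n\to u$ uniformly, then $v_n\to T_\lambda u$ in $E$ by Proposition \ref{nonlocal}(ii) and \eqref{Tlip}.
\end{proof}

\begin{lemma}\label{profile}
Let $\lambda_n\to\lambda$ in $[1,2]$, and let $(u_n)\subset\cK$ be bounded with $\|T_{\lambda_n}u_n-u_n\|\to0$. Along a subsequence, there are an integer $k\ge0$ and nontrivial $\lambda$-solutions $u^1,\dots,u^k$ such that
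\[
\liminf_{n\to\infty}\cI_{\lambda_n}(u_n)\ge\sum_{i=1}^k\cI_\lambda(u^i).
\]
If $k=0$, then $u_n\to0$ in $E$. If $k=1$, then translates of $u_n$ converge to $u^1$ in $E$.
\end{lemma}

\begin{proof}
Suppose we have chosen $k\ge0$ sequences $(y_n^i)$, whose mutual distances tend to infinity, such that $u_n(\cdot+y_n^i)\weakto u^i\ne0$. Each $u^i$ is a $\lambda$-solution by Lemma \ref{weaklimit}. Lower semicontinuity on the disjoint balls $B_R(y_n^i)$, followed by $R\to\infty$, gives
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\cA(u_n)\ge\sum_{i=1}^k\cA(u^i)\ge\frac{k\delta_0^2}2.
\end{equation}
If the condition
\begin{equation}\label{stop}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup\Big\{|u_n(x)|:x\notin\bigcup_{i\le k}B_R(y_n^i)\Big\}=0
\end{equation}
fails, then a subsequence yields one more sequence $(y_n^{k+1})$ with a nonzero limit. By \eqref{lsc}, condition \eqref{stop} therefore holds after finitely many steps.

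Use uniform convergence inside the balls, and \eqref{small} and \eqref{stop} outside them. We get
\[
\Big\|F(u_n)-\sum_{i=1}^kF(u^i)(\cdot-y_n^i)\Big\|_r\to0.
\]
The interaction between different translates tends to zero, so $\Phi(u_n)\to\sum_i\Phi(u^i)$. Together with \eqref{lsc}, this proves the inequality. If $k\le1$, then \eqref{stop} gives uniform convergence of $u_n$ or of its translates, and Lemma \ref{weaklimit} applies.
\end{proof}

\section{Existence of ground state solutions}\label{sec4}

\begin{lemma}\label{geometry}
The class $\Gamma$ is nonempty, and the levels $m_\lambda:=\inf_{\gamma\in\Gamma}\max\cI_\lambda\circ\gamma$ satisfy $0<m_2\le m_\lambda\le m<\infty$ for $\lambda\in[1,2]$.
\end{lemma}

\begin{proof}
By (f2) there is $w\in\cC_0^\infty$ with $F(w)\not\equiv0$, and then $\Phi(w)>0$. For large $t$ we have $w(\cdot/t)\in\cK$ and
\begin{equation}\label{dilate}
\cI(w(\cdot/t))\le t^N\|w\|^2-t^{N+\alpha}\Phi(w)<0.
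\end{equation}
The segment from $0$ to this function belongs to $\Gamma$. By Proposition \ref{nonlocal}(i), $\cI_2(u)\ge\frac14\|u\|^2$ on a small ball of $\cK$ centered at $0$. Every path in $\Gamma$ leaves this ball, so $m_2>0$. The remaining inequalities hold because $\Phi\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{trick} to the images of the paths in $\Gamma$. For almost every $\lambda\in(1,2)$ it gives a bounded sequence $(u_n)\subset\cK$ with $\cI_\lambda(u_n)\to m_\lambda>0$ and $\|T_\lambda u_n-u_n\|\to0$. In Lemma \ref{profile} we must then have $k\ge1$. All the profiles have positive energy by \eqref{energy}. Hence there is a nontrivial $\lambda$-solution $u_\lambda$ with $\cI_\lambda(u_\lambda)\le m_\lambda\le m$.

Take such parameters $\lambda_n\to1$. By Lemma \ref{poho}, $\delta_0\le\|u_{\lambda_n}\|\le C$. A second application of Lemma \ref{profile} gives a nontrivial solution of \eqref{eq} with energy at most $m$. Thus $c\le m$, and $c>0$ by Lemma \ref{poho}.

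Now let $(u_n)$ be solutions with $\cI(u_n)\to c$. They are bounded by \eqref{energy}. Lemma \ref{profile} gives $k\ge1$ and $c\ge kc$, so $k=1$. Hence translates of a subsequence converge in $E$ to a solution with energy $c$. The regularity statements are in Proposition \ref{regular}.
\end{proof}

\section{Qualitative properties of ground state solutions}\label{sec5}

In this section we also assume (f3). Then $F$ is even and nondecreasing on $[0,\infty)$. Let $u$ be a nontrivial solution, and put
\[
v:=|u|,\qquad\phi:=F(u)=F(v),\qquad W:=I_\alpha*\phi.
\]
We have $\phi\ge0$, and $\phi\not\equiv0$ since otherwise $u=T_1u=0$. On $\{v>0\}$ the function $v$ is of class $\cC^2$ and satisfies $\cQ(v)+\omega v=Wf(v)$.

We begin with a decay estimate. It uses touching by paraboloids, as in \cite{Sa}.

\begin{lemma}\label{decay}
The function $v^\#(x):=\max_{|y|\ge|x|}v(y)$ belongs to $L^q(\RN)$.
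\end{lemma}

\begin{proof}
Let $A_j:=\{2^j\le|x|\le2^{j+1}\}$. Let $A_j'$ and $A_j''$ be the unions of the $A_i$ with $|i-j|\le1$ and $|i-j|\le2$, respectively. Put
\[
M_j:=\max_{A_j}v,\qquad b_j^q:=2^{-jN}\int_{A_j''}(v^q+W^{r'})\,dx,
\]
so that $\sum_{j\geq0}2^{jN}b_j^q<\infty$. We claim that for every $\delta\in(0,1)$ and all large $j$,
\begin{equation}\label{recursion}
M_j\le\delta M+C_\delta b_j,\qquad\hbox{where }M:=\max_{A_j''}v.
\end{equation}
Note that $M\to0$ as $j\to\infty$.

If $x,x'\in A_j'$ and $y\notin A_j''$, then $|x'-y|\le C|x-y|$. So the points $y\notin A_j''$ contribute at most $C\min_{A_j'}W\le Cb_j^{q/r'}$ to $W(x)$. By \eqref{interp}, the points of $A_j''$ contribute $o(1)M^{q/r'}$. If $b_j\ge\eta M$ for a fixed $\eta=\eta(\delta)>0$, then \eqref{recursion} is trivial. Otherwise we use $q/r'+p-1=q-1$ and choose $\eta$ small. For large $j$ this gives
\begin{equation}\label{subsol}
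\cQ(v)+\omega v\le\tfrac\delta4M^{q-1}\qquad\hbox{in }A_j'\cap\{v>0\}.
\end{equation}

We may assume that $M_j=v(x_0)>\delta M$ with $x_0\in A_j$. Set
\[
\ell:=2^{j-1}\ \hbox{ if }\omega=1,\qquad\ell:=\min\{2^{j-1},M^{-2/(N-2)}\}\ \hbox{ if }\omega=0,\qquad a:=8M\ell^{-2}.
\]
For $|y-x_0|\le\ell\sqrt{\delta/8}$, let $x$ maximize $v-\frac a2|\cdot-y|^2$ on $\overline{B_\ell(x_0)}\subset A_j'$. This function exceeds $M_j/2$ at $x_0$ and is nonpositive on the boundary. Therefore $x$ is an interior point, and
\[
v(x)\ge M_j/2,\qquad\n v(x)=a(x-y),\qquad D^2v(x)\le a\,{\rm Id}.
\]
For large $j$ we have $|\n v(x)|\le1/2$. Hence $\cQ(v)(x)=-{\rm tr}(BD^2v(x))$ for a matrix $B$ with eigenvalues in $[1,2]$.

If $\omega=1$, then \eqref{subsol} gives $M_j/2\le\delta M/4+2Na$. Since $a=o(M)$, this contradicts $M_j>\delta M$.

If $\omega=0$, then \eqref{subsol} gives $\cQ(v)(x)\le a$, and so $|D^2v(x)|\le Ca$. The map $x\mapsto x-\n v(x)/a$ sends the set of touching points onto the ball of admissible $y$, with Jacobian at most $C$. By the area formula, $|A_j'\cap\{v\ge M_j/2\}|\ge\ell^N/C_\delta$. Since $N/q=(N-2)/2$, we obtain
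\[
M_j\le C_\delta\ell^{-N/q}\|v\|_{L^q(A_j')}\le C_\delta\big(2^{-jN/q}+M\big)\|v\|_{L^q(A_j')}\le C_\delta b_j+o(1)M.
\]
This proves \eqref{recursion}.

Raise \eqref{recursion} to the power $q$ and sum over large $j$ with the weights $2^{N\min\{j,2J-j\}}$. The sums are finite, and the weights change by at most a factor $4^N$ when $j$ changes by at most $2$. For small $\delta$ we can therefore absorb the first term. Letting $J\to\infty$ gives $\sum_{j\ge0}2^{jN}M_j^q<\infty$. Finally,
\[
\sum_{j\ge0}2^{jN}\sup_{i\ge j}M_i^q\le\sum_{i\ge0}M_i^q\sum_{j\le i}2^{jN}<\infty.\qedhere
\]
\end{proof}

We now turn to the key inequality. For a continuous function $z\ge0$ that vanishes at infinity, and for $\theta\in\Sph$ and $t,h\in\R$, put
\[
z^\theta(t):=\max_{x\cdot\theta\ge t}z(x),\qquad\beta_h(t):=|B_1|(t+h)_+^N.
\]
The function $z^\theta(t)$ is continuous in $(\theta,t)$ and nonincreasing in $t$. If $z$ is Lipschitz, then $z^\theta$ is Lipschitz with the same constant. For $G\ge0$, polar coordinates give
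\begin{equation}\label{polar}
\irn G(|x|-h)\,dx=\int_\R G\beta_h'\,dt,\qquad\hbox{and also}\qquad\int_\R G\beta_h'\,dt=\int_\R|G'|\beta_h\,dt
\end{equation}
if $G$ is Lipschitz and decreases to $0$ at $+\infty$. We write $\langle\cdot\rangle$ for the average over $\Sph$. When $N=1$ the sphere carries the counting measure, empty sums are $0$, and empty products are $1$. The \emph{contact set} of $z$ is
\[
\Sigma(z):=\{x:z(x)>0,\ \n z(x)\ne0,\ z(x+y)\le z(x)\hbox{ whenever }y\cdot\n z(x)\le0\}.
\]

\begin{lemma}\label{contact}
Let $L=H$ or $L(t)=t^2/2$, and let $\cL=\cQ$ or $\cL=-\Delta$ accordingly. Let $z\ge0$ be Lipschitz, vanish at infinity, and be of class $\cC^2$ in $\{z>0\}$. If $L=H$, assume that $|\n z|<1$ there. Let $g$ be a bounded Borel function on $\Sph\times\R$ such that
\[
\cL z(x)\le g(\theta,t)\qquad\hbox{whenever }x\cdot\theta=t\hbox{ and }z(x)=z^\theta(t)>0.
\]
Writing $Z=z^\theta$, define
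\[
k_z(\theta):=\sup_{h,b\in\R}\int_{-\infty}^b\Big(L(|Z'|)\beta_h'-g(\theta,t)|Z'|\beta_h\Big)dt\in[0,\infty].
\]
Then $k_z$ is Borel measurable and
\[
\langle k_z\rangle\le\frac1N\int_{\Sigma(z)}|\n z|\,L'(|\n z|)\,dx.
\]
\end{lemma}

\begin{proof}
The supremum may be taken over rational $h$ and $b$, which gives measurability.

\emph{Step 1. The Gauss map.} On $\{z>0,\n z\ne0\}$ consider the $\cC^1$ map
\[
\mathcal N:=(-\n z/|\n z|,\,z)\in\Sph\times(0,\infty).
\]
Let $\kappa_1,\dots,\kappa_{N-1}$ be the eigenvalues of $-D^2z/|\n z|$ on $(\n z)^\perp$. On $\Sigma(z)$ they are nonnegative, and the Jacobian of $\mathcal N$ equals $|\n z|\prod_i\kappa_i$. With the convention $1/0=\infty$, put
\[
j(\theta,s):=\sum_{x\in\Sigma(z),\ \mathcal N(x)=(\theta,s)}\frac{L'(|\n z(x)|)}{\prod_i\kappa_i(x)}.
\]
By the area formula, the points with zero Jacobian have a null image, and
\begin{equation}\label{area}
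\int_{\Sph}\int_0^\infty j(\theta,s)\,ds\,d\theta\le\int_{\Sigma(z)}|\n z|\,L'(|\n z|)\,dx.
\end{equation}
Since $|\Sph|=N|B_1|$, it suffices to prove that $k_z(\theta)\le|B_1|\int_0^\infty j(\theta,s)\,ds$ for almost every $\theta$.

\emph{Step 2. A differential inequality for $Z$.} Fix $\theta$, $h$ and $b$. By continuity in $b$, and because $Z'=0$ where $Z$ vanishes, we may assume that $Z(b)>0$. For $t\le b$, let $x$ be a point where the maximum defining $Z(t)$ is attained. Then $x$ lies in the compact set $\{z\ge Z(b)\}$, and
\begin{equation}\label{touch}
z(x+s\theta)\le Z(t+s)\qquad\hbox{for all }s\in\R,\hbox{ with equality at }s=0.
\end{equation}
Thus $Z$ is semiconvex on $(-\infty,b]$. If $L=H$, then $|Z'|$ stays away from $1$ there.

Suppose that $Z$ is twice differentiable at $t$ and $Z'(t)<0$. By \eqref{touch}, $\partial_\theta z(x)=Z'(t)$ and $\partial_\theta^2z(x)\le Z''(t)$. In particular $\n z(x)\neq0$, so $x$ lies on the boundary of the half-space. Hence
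\[
x\cdot\theta=t,\qquad\n z(x)=Z'(t)\theta,\qquad x\in\Sigma(z),\qquad\mathcal N(x)=(\theta,Z(t)).
\]
Evaluating $L'$ and $L''$ at $|Z'(t)|$, we get
\begin{equation}\label{ode}
g(\theta,t)\ge\cL z(x)=-L''\partial_\theta^2z(x)+L'\sum_i\kappa_i\ge-L''Z''+L'\sum_i\kappa_i.
\end{equation}

\emph{Step 3. Integration.} Let $e:=|Z'|L'(|Z'|)-L(|Z'|)\ge0$ and $\beta:=\beta_h$. The function $e$ is a nonincreasing Lipschitz function of $Z'\le0$, and $Z$ is semiconvex. Hence $e(t)-Ct$ is nonincreasing for some $C$. The pointwise derivative of $e$ is $e'=-|Z'|L''Z''$ almost everywhere, and the singular part of its distributional derivative is nonpositive. Since $\beta=0$ for $t\le-h$, it follows that
\begin{equation}\label{parts}
\int_{-\infty}^b(e\beta'+e'\beta)\,dt\ge e(b^-)\beta(b)\ge0.
\end{equation}

For $\varrho>0$, the arithmetic--geometric mean inequality for $N$ numbers gives
\[
N\varrho^{N-1}\le\varrho^N\sum_i\kappa_i+\frac1{\prod_i\kappa_i}.
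\]
Take $\varrho=t+h$ and use \eqref{ode}. At almost every $t\le b$ with $Z'(t)<0$,
\[
L(|Z'|)\beta'-g|Z'|\beta+e\beta'+e'\beta\le|Z'|L'\Big(\beta'-\beta\sum_i\kappa_i\Big)\le|B_1|\,|Z'|\,j(\theta,Z(t)).
\]
The left-hand side vanishes almost everywhere on $\{Z'=0\}$. Integrating, using \eqref{parts}, and substituting $s=Z(t)$, we obtain the bound required in Step 1.
\end{proof}

\begin{proposition}\label{smallalpha}
Let $\alpha\le2$. Then $\cI(u)\ge m$. If equality holds, then $\phi$ is radial and nonincreasing about some point.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to local equations.} Let $G_\mu$ be the positive, radially decreasing fundamental solution of $\mu-\Delta$. We have $I_\alpha=\int G_\mu\,d\nu(\mu)$, where $\nu$ is the Dirac mass at $0$ if $\alpha=2$, and
\[
d\nu(\mu)=\frac{\sin(\pi\alpha/2)}\pi\,\mu^{-\alpha/2}\,d\mu\quad\hbox{on }(0,\infty)\qquad\hbox{if }\alpha<2.
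\]
Below, $\mu=0$ if $\alpha=2$ and $\mu>0$ otherwise. The functions $z_\mu:=G_\mu*\phi$ are positive, Lipschitz and of class $\cC^2$, and they vanish at infinity. Differentiating the identity $\int(\mu+s)^{-1}d\nu=s^{-\alpha/2}$ gives $\int s(\mu+s)^{-2}d\nu=\frac\alpha2s^{-\alpha/2}$. By Plancherel's theorem and \eqref{energy},
\begin{equation}\label{virial}
\int\|\n z_\mu\|_2^2\,d\nu=\alpha\Phi(u),\qquad N\cI(u)=\cJ(u)+\int\|\n z_\mu\|_2^2\,d\nu.
\end{equation}

Write $V:=v^\theta$ and $Z_\mu:=z_\mu^\theta$. Since $F(v^\#)$ is a radially nonincreasing majorant of $\phi$, we have
\begin{equation}\label{major}
V(t)\le v^\#(t_+e_1),\qquad\int Z_\mu(t)\,d\nu\le\big(I_\alpha*F(v^\#)\big)(t_+e_1).
\end{equation}
By Lemma \ref{decay}, $F(v^\#)\in L^r\cap L^\infty$, so its potential belongs to $L^{r'}\cap L^\infty$.

Because $f\ge0$ on $(0,\infty)$, we can apply Lemma \ref{contact}
\begin{align*}
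&\hbox{to }v,\ \hbox{ with }\cL=\cQ\hbox{ and }g=f(V)\textstyle\int Z_\mu\,d\nu-\omega V,\\
&\hbox{to }z_\mu,\hbox{ with }\cL=-\Delta\hbox{ and }g=F(V)-\mu Z_\mu.
\end{align*}
The function $k_{z_\mu}(\theta)$ is jointly measurable in $(\mu,\theta)$, again as a supremum over rational parameters. Let $k(\theta):=k_v(\theta)+\int k_{z_\mu}(\theta)\,d\nu$. Then \eqref{virial} gives
\begin{equation}\label{average}
\langle k\rangle\le\frac1N\Big(\cJ(u)+\int\|\n z_\mu\|_2^2\,d\nu\Big)=\cI(u).
\end{equation}

\emph{Step 2. The path.} Fix $\theta$ with $k(\theta)<\infty$, and put
\[
w_h(x):=V(|x|-h),\qquad\zeta_{\mu,h}(x):=Z_\mu(|x|-h),\qquad\|\zeta\|_{(\mu)}^2:=\|\n\zeta\|_2^2+\mu\|\zeta\|_2^2.
\]
In the definitions of $k_v$ and $k_{z_\mu}$, move the terms containing $\omega$ and $\mu$ to the left, and let $b\to\infty$. By monotone convergence and \eqref{polar},
\begin{align*}
\cA(w_h)&\le k_v(\theta)+\iint|F(V)'|\,Z_\mu\,\beta_h\,dt\,d\nu,\\
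\tfrac12\|\zeta_{\mu,h}\|_{(\mu)}^2&\le k_{z_\mu}(\theta)+\int_\R F(V)\,|Z_\mu'|\,\beta_h\,dt.
\end{align*}
Both $F(V)$ and $Z_\mu$ are nonincreasing, so $|F(V)'|Z_\mu+F(V)|Z_\mu'|=|(F(V)Z_\mu)'|$. Integrate the second inequality in $\nu$, add the first, and use \eqref{polar} again. This yields
\[
\cA(w_h)+\frac12\int\|\zeta_{\mu,h}\|_{(\mu)}^2\,d\nu\le k(\theta)+\int\irn F(w_h)\zeta_{\mu,h}\,dx\,d\nu.
\]
By \eqref{major}, the right-hand side is finite and $w_h\in L^q$. Hence $w_h\in\cK$. Completing the square, we arrive at
\begin{equation}\label{path}
\cI(w_h)+\frac12\int\|\zeta_{\mu,h}-G_\mu*F(w_h)\|_{(\mu)}^2\,d\nu\le k(\theta)\qquad\hbox{for all }h\in\R.
\end{equation}

The integral $\|w_h\|^2=\int_\R(V'^2+\omega V^2)\beta_h'\,dt$ is finite for every $h$. So the tails are small locally uniformly in $h$, and continuity of translations in $L^2_{\rm loc}(\R)$ shows that $h\mapsto w_h$ is continuous in $E$. By dominated convergence, $w_h\to0$ as $h\to-\infty$.

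There is $t_0$ such that $V=\|u\|_\infty$ on $(-\infty,t_0]$, and $F(\|u\|_\infty)>0$. Hence, as $h\to+\infty$,
\[
\cA(w_h)\le Ch^N,\qquad\Phi(w_h)\ge C^{-1}h^{N+\alpha}.
\]
After reparametrization, $(w_h)$ therefore gives a path in $\Gamma$. Thus there is $h_\theta\in\R$ with $\cI(w_{h_\theta})\ge m$. By \eqref{path}, $k(\theta)\ge m$ for every $\theta$, and \eqref{average} gives $\cI(u)\ge m$.

\emph{Step 3. Consequences of equality.} Assume from now on that $\cI(u)=m$. Then $k=m$ on a set $\Theta\subset\Sph$ of full measure. For $\theta\in\Theta$, \eqref{path} gives
\begin{equation}\label{exact}
\zeta_{\mu,h_\theta}=G_\mu*F(w_{h_\theta}).
\end{equation}
This holds for $\nu$-almost every $\mu$, and then for every $\mu$ by continuity.

Equality also holds in \eqref{average}. By Lemma \ref{contact}, for $\nu$-almost every $\mu$ the set $\Sigma(z_\mu)$ has full measure in the open set $\{\n z_\mu\ne0\}$. It is relatively closed there, so the two sets coincide. Fix such a $\mu$ and write $z:=z_\mu$. We claim that
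\begin{equation}\label{quasi}
z\ge\min\{z(x),z(y)\}\qquad\hbox{on every segment }[x,y].
\end{equation}
Otherwise the segment contains a point where $z$ is below this minimum and has nonzero derivative along the segment. That point belongs to $\Sigma(z)$. But one of the endpoints lies in the corresponding half-space, which is a contradiction.

\emph{Step 4. The center.} Let $\theta\in\Theta$, $h:=h_\theta$ and $U:=G_\mu*F(w_h)$. The function $F(w_h)$ is radially nonincreasing, vanishes at infinity, and is nonzero by \eqref{exact}. Hence
\[
\Delta U(0)=\mu U(0)-F(w_h(0))<0.
\]
As $U$ is radial and of class $\cC^2$, we have $D^2U(0)=-\gamma\,{\rm Id}$ with $\gamma>0$. By \eqref{exact}, $Z_\mu(-h+s)=U(se_1)$ for $s\ge0$.

For small $s>0$ we have $Z_\mu'(-h+s)<0$. As in the proof of Lemma \ref{contact}, there is a point $x_s$ with
\[
x_s\cdot\theta=-h+s,\qquad z(x_s)=Z_\mu(-h+s),\qquad\n z(x_s)=Z_\mu'(-h+s)\theta.
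\]
A limit point $\bar x$ as $s\to0$ satisfies $\bar x\cdot\theta=-h$, $z(\bar x)=U(0)$ and $\n z(\bar x)=0$. From $z(\bar x+y)\le Z_\mu(-h+y\cdot\theta)$ we deduce
\[
D^2z(\bar x)y\cdot y\le-\gamma(y\cdot\theta)^2,
\]
first for $y\cdot\theta\ge0$ and then, by evenness, for all $y$.

Let $x_0$ be a maximum point of $z$. By \eqref{quasi}, $z\ge z(\bar x)$ on $[\bar x,x_0]$, so $(x_0-\bar x)\cdot\theta=0$. Therefore $x_0\cdot\theta=-h_\theta$ and $z(x_0)=U(0)$. Since $\Theta$ spans $\RN$ and $h_\theta$ does not depend on $\mu$, neither does $x_0$. After a translation, $x_0=0$ and $h_\theta=0$.

\emph{Step 5. Symmetry.} Since $F(V)=\phi^\theta$, the identity $z_\mu(0)=U(0)$ reads
\begin{equation}\label{center}
\irn G_\mu(y)\phi(y)\,dy=\irn G_\mu(y)\phi^\theta(|y|)\,dy
\end{equation}
for $\theta\in\Theta$ and $\nu$-almost every $\mu$. Average over $\theta$ and use polar coordinates. Since $\phi(t\theta)\le\phi^\theta(t)$ and both sides are continuous, we obtain
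\[
\phi(t\theta)=\phi^\theta(t)\qquad\hbox{for all }t>0\hbox{ and }\theta\in\Sph.
\]
Thus $\phi$ is nonincreasing along rays. Moreover, $t\theta$ maximizes $\phi\in\cC^1$ on the hyperplane $\{x\cdot\theta=t\}$, so the tangential derivatives of $\phi$ vanish. If $N\ge2$, it follows that $\phi$ is radial.

If $N=1$, then $\alpha<1$, $\Theta=\{\pm1\}$ and $G_\mu(y)=e^{-\sqrt\mu|y|}/(2\sqrt\mu)$. By \eqref{center}, the functions $\phi(t)$ and $\phi(-t)$ on $(0,\infty)$ have the same Laplace transform. Hence $\phi$ is even.
\end{proof}

For $\alpha>2$ we use the scaling of \cite{BIM,MZ}.

\begin{proposition}\label{largealpha}
The conclusions of Proposition \ref{smallalpha} also hold if $\alpha>2$ and {\rm(f4)} is satisfied.
\end{proposition}

\begin{proof}
Let $G(s):=(N+\alpha)F(s)+2sf(s)$ and $\sigma:=(N+\alpha+2)/2$. The function $G$ is even and nonnegative. It is nondecreasing on $(0,\infty)$, because $dG=2s^{1-\sigma}d(s^\sigma f)$. For $u_t:=tu(\cdot/t)\in\cK$ we compute
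\[
t^{-N-1}\frac{d}{dt}\cI(u_t)=\frac N{t^2}\irn H(|\n u|)\,dx+\frac{N+2}2\omega\|u\|_2^2-\frac{t^{\alpha-2}}2\irn\big(I_\alpha*F(tu)\big)G(tu)\,dx.
\]
The right-hand side is strictly decreasing in $t$. It vanishes at $t=1$ by \eqref{nehari} and Lemma \ref{poho}. Thus $\cI(u_t)<\cI(u)$ for $t\ne1$, and $\cI(u_t)\to-\infty$ as $t\to\infty$. Since $u_t\to0$ as $t\to0$, we get $m\le\cI(u)$.

Let $v^*$ be the Schwarz symmetrization of $v$. The Taylor series of $H$ consists of even powers with positive coefficients. The P\'olya--Szeg\H o inequality therefore gives $v^*\in\cK$ and $\cA((v^*)_t)\le\cA(u_t)$. Since $F(tv^*)=F(tv)^*$, the Riesz rearrangement inequality gives $\Phi((v^*)_t)\ge\Phi(u_t)$. At $t=1$ it is strict unless $\phi$ is a translate of $\phi^*$ \cite[Theorems 3.7 and 3.9]{LL}. If it is strict, then $m\le\max_t\cI((v^*)_t)<\cI(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
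Propositions \ref{smallalpha} and \ref{largealpha} give $c\ge m$, so $c=m$ by Theorem \ref{thm1}. Let $u$ be a ground state solution. After a translation, $\phi=F(u)$ is radial and nonincreasing.

The set $\{\phi>0\}$ is connected and $u$ does not vanish on it. Replacing $u$ by $-u$ if necessary, we may assume that $u>0$ there. If $F(s_1)=F(s_2)$ with $0\le s_1<s_2$, then $f=0$ on $[s_1,s_2]$. Hence $f(u)=0$ outside $\{\phi>0\}$, and $f(u)=f(|u|)$ is a function of $\phi$. It follows that $\rho_u$ is radial and nonnegative. Since $u=T_1u$ is a unique minimizer, $u$ is radial and $u=|u|$. The strong maximum principle gives $u>0$.

Write $u$ as a function of the radius. Suppose that, for some $r_1\ge0$, its maximum on $[r_1,\infty)$ is attained at $r_2$ and $u(r_2)>u(r_1)$. Since $F(u(r_2))\le F(u(r_1))$, we have $f=0$ on $[u(r_1),u(r_2)]$. Then $\cQ(u)\le0$ in the nonempty bounded open set $\{|x|>r_1,\ u>u(r_1)\}$, and $u=u(r_1)$ on its boundary. This contradicts the maximum principle. So $u$ is nonincreasing.
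\end{proof}

\section{Radial and nonradial solutions}\label{sec6}

In this section $F$ is even or odd. Then $\cI_\lambda$ is even and $T_\lambda$ is odd. We choose a closed subspace $Y\subset E$ as follows.
\begin{itemize}
\item For Theorem \ref{thm3}(i), $Y$ consists of the functions invariant under $\mathcal G:=SO(N)$.
\item For Theorem \ref{thm3}(ii) with $N\ne5$, write $x=(x_1,x_2,x_3)\in\R^2\times\R^2\times\R^{N-4}$. Then $Y$ consists of the functions that are invariant under $\mathcal G:=SO(2)\times SO(2)\times SO(N-4)$ and change sign when $x_1$ and $x_2$ are exchanged \cite{BW}.
\item For Theorem \ref{thm3}(ii) with $N=5$, identify $\R^5$ with the traceless symmetric $3\times3$ matrices, on which $\mathcal G:=SO(3)$ acts by conjugation. Then $Y$ consists of the odd $\mathcal G$-invariant functions; see \cite{JiL}.
\end{itemize}
In each case $T_\lambda(\cK\cap Y)\subset Y$. The space $Y\cap\cC_0^\infty$ is infinite-dimensional, since it contains the products of radial test functions with $1$, $|x_1|^2-|x_2|^2$ and $\det x$, respectively.

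The group $\mathcal G$ is connected and fixes no nonzero vector. The center of a nonzero radial function in $Y$ would be fixed by $\mathcal G$, hence would be $0$. So in the last two cases, the nonzero elements of $Y$ change sign and are not radial about any point.

\begin{lemma}\label{compact}
If $u_n\in\cK\cap Y$ and $u_n\weakto u$, then $u_n\to u$ uniformly.
\end{lemma}

\begin{proof}
By compactness of the unit sphere, there is $d>0$ such that the orbit $\mathcal Gx$ has diameter at least $d|x|$ for all $x$. The orbit is connected, so it contains at least $d|x|/(2\delta)$ points at mutual distances at least $\delta$. If $|u_n(x)|\ge\delta$, then $|u_n|\ge\delta/2$ on the balls of radius $\delta/2$ about these points. The $L^q$ bound then gives $|x|\le C_\delta$. Hence the functions $u_n$ vanish at infinity uniformly in $n$, and local uniform convergence completes the proof.
\end{proof}

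Fix $s_0>0$ with $F(s_0)\ne0$. Choose a $k$-dimensional subspace $Y_k\subset Y\cap\cC_0^\infty$, and let $D_k:=\{w\in Y_k:\|w\|_\infty\le s_0\}$. Let $\Gamma_k$ be the class of odd continuous maps $\gamma:D_k\to\cK\cap Y$ such that $\cI\circ\gamma<0$ on $\partial D_k$. Put
\[
d_k(\lambda):=\inf_{\gamma\in\Gamma_k}\max_{D_k}\cI_\lambda\circ\gamma.
\]

\begin{lemma}\label{levels}
The class $\Gamma_k$ is nonempty, and $d_k(2)\to\infty$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Each $w\in\partial D_k$ takes one of the values $\pm s_0$, so $\Phi(w)>0$. By compactness and \eqref{dilate}, the map $w\mapsto w(\cdot/t)$ belongs to $\Gamma_k$ for large $t$.

Let $Y^k$ be the orthogonal complement in $Y$ of the first $k-1$ vectors of an orthonormal basis of $Y$. Fix $M>0$. By Lemma \ref{compact},
\[
\sup\{\|u\|_\infty:u\in\cK\cap Y^k,\ \|u\|\le M\}\to0\qquad\hbox{as }k\to\infty.
\]
By Proposition \ref{nonlocal}(i), for large $k$ all such $u$ satisfy $\cI(u)\ge\cI_2(u)\ge\frac14\|u\|^2$.

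Given $\gamma\in\Gamma_k$, apply the Borsuk--Ulam theorem to the open symmetric set $\{w\in{\rm int}\,D_k:\|\gamma(w)\|<M\}$. It gives a boundary point $w$ with $\gamma(w)\in Y^k$. Then $\cI(\gamma(w))\ge0$, so $w\notin\partial D_k$. Therefore $\|\gamma(w)\|=M$, and $d_k(2)\ge M^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $k$ be so large that $d_k(2)>0$. Apply Lemma \ref{trick} to the images of the maps in $\Gamma_k$. By Lemmas \ref{compact} and \ref{weaklimit}, the resulting sequences have subsequences that converge in $E$. So for almost every $\lambda\in(1,2)$ there is a $\lambda$-solution $u_\lambda\in Y$ with
\[
d_k(2)\le\cI_\lambda(u_\lambda)=d_k(\lambda)\le d_k(1).
\]
These solutions are bounded by \eqref{energy}. By the same two lemmas, they converge in $E$ along some sequence $\lambda_n\to1$ to a solution $u_k\in Y$ of \eqref{eq}. Its energy is at least $d_k(2)$, which tends to infinity by Lemma \ref{levels}.
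\end{proof}

\appendix
\section{The monotonicity trick -- a minimax lemma}\label{app}

The following lemma is a version of the results of \cite{St,Je,BIMM}. Because $u\mapsto\rho_u$ is uniformly continuous on bounded subsets of $\cK$, a single descent step proves it.

\begin{lemma}\label{trick}
Let $\cF$ be a nonempty family of nonempty compact subsets of $\cK$. Assume that $\cF$ is stable under every map
\[
u\mapsto u+\chi(\cI_\lambda(u))(T_\lambda u-u),
\]
where $\lambda\in[1,2]$ and $\chi\in\cC(\R;[0,1])$ vanishes on $(-\infty,0]$. Put $d(\lambda):=\inf_{S\in\cF}\max_S\cI_\lambda$, and assume that $d(2)>0$. Then, for almost every $\lambda\in(1,2)$, there is a bounded sequence $(u_n)\subset\bigcup_{S\in\cF}S$ with
\[
\cI_\lambda(u_n)\to d(\lambda),\qquad\|T_\lambda u_n-u_n\|\to0.
\]
\end{lemma}

The families used in Sections \ref{sec4} and \ref{sec6} are stable in this sense. Indeed, these maps are continuous, take $\cK$ to $\cK$, and fix every point with $\cI\le0$. In the setting of Section \ref{sec6} they are also odd and preserve $Y$.

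\begin{proof}
The function $d$ is nonincreasing, so it is differentiable at almost every $\lambda$. Fix such a $\lambda$ and a sequence $\eps_n\downarrow0$. There are $C_0>0$ and $S_n\in\cF$ such that
\[
\max_{S_n}\cI_\lambda\le\max_{S_n}\cI_{\lambda-\eps_n}\le d(\lambda)+C_0\eps_n.
\]
On the nonempty set $S_n':=\{u\in S_n:\cI_\lambda(u)\ge d(\lambda)-\eps_n\}$ we have
\[
\Phi=\frac{\cI_{\lambda-\eps_n}-\cI_\lambda}{\eps_n}\le C_0+1.
\]
Hence $\cA$ is bounded on these sets, and they lie in a fixed ball. If the conclusion fails, there is $\delta>0$ such that $\|T_\lambda u-u\|\ge\delta$ on $S_n'$ for all large $n$.

For $u\in S_n'$ and $t\in[0,1]$, put $u^t:=u+t(T_\lambda u-u)$. By convexity of $\cA$, \eqref{strong} and Proposition \ref{nonlocal}(i),
\[
\cI_\lambda(u^t)\le\cI_\lambda(u)-\frac t2\|T_\lambda u-u\|^2+Ct\sup_{0\le s\le t}\|\rho_{u^s}-\rho_u\|_{q'}.
\]
By \eqref{sup} and Proposition \ref{nonlocal}(ii), the supremum tends to zero as $t\to0$, uniformly in $u$ and $n$. Thus there is $t_0\in(0,1)$, independent of $n$, such that
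\[
\cI_\lambda(u^t)\le\cI_\lambda(u)-t\delta^2/4\qquad\hbox{for }u\in S_n'\hbox{ and }0\le t\le t_0.
\]
Choose $\chi$ with values in $[0,t_0]$, equal to $0$ below $d(\lambda)-\eps_n$ and to $t_0$ above $d(\lambda)-\eps_n/2$. For large $n$ this choice is admissible, since $d(\lambda)>0$. On the image of $S_n$ we then have
\[
\cI_\lambda\le\max\Big\{d(\lambda)-\frac{\eps_n}2,\ d(\lambda)+C_0\eps_n-\frac{t_0\delta^2}4\Big\}<d(\lambda)
\]
for large $n$. This contradicts the definition of $d(\lambda)$.
\end{proof}

\end{document}
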